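\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\eps{\varepsilon}
\newcommand\calE{\mathcal{E}}

\begin{document}
\title{The Price of Large Weights in Evolving Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to powers of $\log n$, the worst-case optimisation time of the (1+1)~evolutionary algorithm for the single-source shortest path problem when the fitness is the sum of the distances. On directed graphs with $n$ vertices and integer weights at most~$W$, it is $n^3\min\{\log W,n\}$. The best previous upper bound was $O(n^3\log(nW))$, and it was open whether the dependence on~$W$ is necessary. We show that it is necessary for weights up to about~$2^n$, and that larger weights cause no further slowdown. The upper bound, $O(n^4\log^3n)$ for all weights, uses drift functions adapted to the instance. The lower bound uses a graph on which the algorithm's own improvements repeatedly rebuild the obstacles that it has overcome.
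\end{abstract}

\section{Introduction}

Many runtime bounds for evolutionary algorithms contain the logarithm of the largest weight in the input. This factor appears when the fitness itself serves as the potential in a drift argument, and it is often unclear whether it describes the algorithm or only the proof. For linear functions over bit strings it is an artefact. Doerr and Goldberg~\cite{DG} showed this for every mutation rate $c/n$, using drift functions that depend on the instance, and Witt~\cite{Witt} later found the leading constant. Doerr and Goldberg named two combinatorial problems for which such drift functions might remove the factor: minimum spanning trees, and the single-criterion formulation of single-source shortest paths. We settle the second.

The (1+1)~EA for shortest paths was introduced by Scharnow, Tinnefeld and Wegener~\cite{STW}. They proved an $O(n^3)$ bound for a multi-criteria version, which rejects an offspring if any vertex gets worse. Doerr, Happ and Klein~\cite{DHK} showed that this is tight. The single-criterion version minimises the sum of the distances, so it accepts damage to one vertex in return for progress at another. Baswana et al.~\cite{BBD} proved the bound $O(n^3\log(nW))$ for it; see also~\cite{DJW}. Weight-independent bounds for search heuristics were studied by Reichel and Skutella~\cite{RS}. For our problem, the argument of~\cite{BBD} yields only $O(n^5\log n)$, since the weights may occupy about $n^2$ different scales. We know of no earlier lower bound above the order~$n^3$.

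We show that the answer is $n^3\min\{\log W,n\}$, up to powers of $\log n$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus no drift function can remove the factor $\log W$, but a suitable one caps it at about~$n$. It also follows that the multi-criteria fitness is better than the single-criterion one by a factor $n^{1-o(1)}$ in the worst case. Whether it is better at all was a motivating question in~\cite{STW,BBD}.

Large improvements are known to carry harmful mutations with them on specially constructed monotone and separable functions~\cite{DJSWZ,DSW}. Our lower bound exploits the same effect. Both of our proofs rest on an inequality that limits it (Lemma~\ref{lem:harm}).

\section{Drift Analysis for Shortest Paths}

\subsection{The (1+1) evolutionary algorithm}

Let $G$ be a directed graph with $n\ge2$ vertices and a source~$s$ from which every vertex can be reached. The edges have positive integer weights $w(u,v)$, the largest being~$w_{\max}$. A \emph{solution}~$x$ assigns a predecessor $x(v)\ne v$ to each vertex $v\neq s$. We say that $v$ \emph{uses} the pair $(x(v),v)$.

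If following predecessors leads from $v$ to~$s$ through edges of~$G$ only, then $v$ is \emph{connected}. The resulting path from $s$ to~$v$ is the \emph{tree path} of~$v$, and $v$ \emph{hangs from} each vertex on it. The \emph{value} $d(v)=d_x(v)$ is the weight of the tree path. An unconnected vertex has the penalty value $nw_{\max}$, as in~\cite{BBD}. A solution is \emph{feasible} if all vertices are connected. The fitness, to be minimised, is $f(x)=\sum_vd_x(v)$.

The algorithm starts with a uniformly random solution. Let $N=(n-1)^2$. Each \emph{step} does the following.
\begin{enumerate}
\item Draw $K$ such that $K-1$ is Poisson with mean~$1$.
\item \emph{Propose} $K$ pairs $(u,v)$, independently and uniformly among the $N$ pairs with $v\ne s$ and $u\neq v$. Copy $x$ to~$y$, and set $y(v)=u$ for each pair in turn.
\item If $f(y)\le f(x)$, then \emph{accept} the step and replace $x$ by~$y$.
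\end{enumerate}
The \emph{optimisation time} is the number of steps until $f$ is minimal.

A step with $K=1$ is \emph{single}. A step is single and proposes a given pair with probability $1/(eN)$. A single step that proposes an edge $(u,v)$ raises no value, and is therefore accepted, if $d(u)+w(u,v)\le d(v)$ or if $v$ is unconnected.

\subsection{Multiplicative drift}

We use the multiplicative drift theorem~\cite{DJW} with the tail bound from~\cite{DG}.

\begin{theorem}\label{thm:drift}
Let $0<a\le b$ and $\delta>0$. Suppose that $X_0,X_1,\ldots$ take values in $\{0\}\cup[a,b]$ and that, given the past, $E[X_{t+1}]\le(1-\delta)X_t$. Then the time to reach~$0$ has expectation at most $(1+\ln(b/a))/\delta$. It exceeds $\lceil(r+\ln(b/a))/\delta\rceil$ with probability at most~$e^{-r}$.
\end{theorem}

Let $d^*(v)$ be the distance from $s$ to~$v$ in~$G$. The \emph{gap} of~$v$ is $g(v)=d(v)-d^*(v)$, and $F=\sum_vg(v)\le n^2w_{\max}$. An unconnected vertex has gap at least~$w_{\max}$, so once $F<w_{\max}$ the solution is feasible forever. As usual, the \emph{reduced cost} of an edge is $c(u,v)=w(u,v)+d^*(u)-d^*(v)\geq0$. The gap of a connected vertex is the sum of the reduced costs on its tree path.

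Let $\Delta F$ be the decrease of~$F$ in one step. Consider a shortest path to a vertex with the largest gap. A single step that proposes an edge $(u,v)$ of this path lowers $F$ by at least $(g(v)-g(u))^+$. Summing along the path gives the estimate of Baswana et al.,
\begin{equation}\label{eq:basic}
E[\Delta F]\ge F/(enN).
\end{equation}

\subsection{Our result}

\begin{theorem}\label{thm:upper}
For every instance and every initial solution, the expected optimisation time is
$O(\min\{n^3\log(nw_{\max}),\,n^4\log^3n\})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant~$C$ with the following property. For all sufficiently large~$n$ and all $W\ge2$, there is an instance with $n$ vertices and $w_{\max}\le W$ on which, with probability $1-o(1)$, the optimisation time is at least
$n^3\min\{\log W,n\}/\log^Cn$.
\end{theorem}

Theorem~\ref{thm:lower} refers to the usual random initial solution. Our proof gives $C=177$. We have chosen the parameters for ease of checking and have not tried to make $C$ small.

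\subsection{Harmful mutations}

Fix the current solution~$x$. Suppose that a sequence of proposals turns $x$ into~$x'$. Its \emph{gain} is $f(x)-f(x')$ if it raises no value, and $0$ otherwise. The gain of a step is the gain of its sequence of proposals, so it is at most~$\Delta F$. The \emph{loss} of an accepted step with offspring~$y$ is $\sum_v(d_y(v)-d_x(v))^+$. A pair $(u,v)$ is \emph{harmful} in a step if the step is accepted, changes the predecessor of $v$ to~$u$, and raises the value of~$v$.

\begin{lemma}\label{lem:harm}
For every pair $(u,v)$ and every $\theta>0$,
\[\Pr\bigl((u,v)\text{ is harmful and the loss is at least }\theta\bigr)\le\frac9N\Pr(\text{the gain is at least }\theta).\]
\end{lemma}

\begin{proof}
Let $y$ be an accepted offspring with loss at least~$\theta$. Let $x'$ agree with $y$ at the vertices with $d_y<d_x$, and with $x$ elsewhere. Put $\mu=\min\{d_x,d_y\}$. We show $d_{x'}(z)\le\mu(z)$ by induction on~$\mu(z)$. This is clear if $z=s$ or $\mu(z)=nw_{\max}$. Otherwise $z'=x'(z)$ precedes $z$ in a solution that attains $\mu(z)$. Hence $\mu(z')\le\mu(z)-w(z',z)$, and the claim for~$z'$ gives the claim for~$z$. Since $f(y)\le f(x)$, we get
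\[f(x)-f(x')\ge\sum_z(d_x(z)-d_y(z))^+\ge\theta.\]
So some subsequence of the proposals omits every harmful pair and has gain at least~$\theta$.

Let $q_j$ be the probability that $j$ independent proposals have gain at least~$\theta$. We take a union bound over the position of $(u,v)$ and over the subsequence. Since $E[K(K-1)\cdots(K-j)]=j+2$, the probability to be bounded is at most
\[\frac1N\sum_{j\ge1}\frac{j+2}{j!}\,q_j\le\frac{3e}N\sum_{j\ge1}\frac{q_j}{e\,(j-1)!}=\frac{3e}N\sum_{j\ge1}\Pr(K=j)\,q_j.\qedhere\]
\end{proof}

We will often sum Lemma~\ref{lem:harm} over all steps up to and including a stopping time, and over a set of at most $q$ pairs that may depend on the past. The expected number of times that one of these pairs is harmful with loss at least~$\theta$ is then at most $9q/N$ times the expected number of steps with gain at least~$\theta$.

The next lemma says that damage cannot concentrate on one vertex. Let $\kappa=18(1+\ln n)$.

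\begin{lemma}\label{lem:damage}
For every vertex~$z$, the positive part of the change of $d(z)$ in one step has expectation at most $(\kappa/n)E[\Delta F]$.
\end{lemma}

\begin{proof}
We may assume that $z$ is connected. Let $z=v_1,v_2,\ldots$ be its tree path, read backwards. Suppose that $d(z)$ rises by $\xi>0$, and let $v_i$ be the first of these vertices whose predecessor changes. Each of $v_1,\ldots,v_i$ rises by at least~$\xi$, whether or not they stay connected. So a pair ending in~$v_i$ is harmful, and $\xi$ is at most the loss divided by~$i$. Integrating Lemma~\ref{lem:harm} over~$\theta$ and summing over $i$ and the $n-1$ pairs ending in~$v_i$ gives the bound $\sum_{i\le n}\frac{9(n-1)}{iN}E[\Delta F]\le(\kappa/n)E[\Delta F]$.
\end{proof}

\section{Construction of the Drift Function}

The function $F$ does not record that a cheap path is about to reach an expensive vertex. Our drift function records this progress.

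\subsection{A potential for one vertex}

\begin{lemma}\label{lem:ball}
Let $E'$ be a set of edges of reduced cost at most~$\eta$, let $v\ne s$, and let $D\ge0$ be an integer. Let $m_i$ be the smallest gap of a vertex from which $v$ can be reached by at most $i$ edges of~$E'$. Define
\[\Psi_{v,D}=\sum_{i=0}^{D-1}\Bigl(m_i+\frac\kappa nF\Bigr).\]
The expected decrease of $\Psi_{v,D}$ in one step is at least $(g(v)-m_D-D\eta)^+/(eN)$.
\end{lemma}

\begin{proof}
The quantity $m_i$ rises by no more than the gap of a vertex that attains it. By Lemma~\ref{lem:damage}, the expected decrease of $\kappa F/n$ pays for all such rises.

Suppose that $m_{i+1}+\eta<m_i$, and let $u$ attain $m_{i+1}$. There is an edge $(u,u')\in E'$ such that $v$ can be reached from $u'$ by at most $i$ edges of~$E'$. Since $g(u')\ge m_i$, a single step that proposes this edge lowers $m_i$ to at most $m_{i+1}+\eta$. So the $i$th summand has expected decrease at least $(m_i-m_{i+1}-\eta)^+/(eN)$. Now sum over~$i$, using $m_0=g(v)$.
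\end{proof}

\subsection{Definition of $\Phi_p$}

For an integer $p\ge0$, \emph{phase}~$p$ consists of the steps at which $F<w_{\max}$ and $n^{p-1}<F\le n^p$. An edge is \emph{$p$-heavy} if its reduced cost lies in $(n^{p-4},n^p]$. For any integer~$p$, let $\delta_p(u,v)$ be the least number of edges on a path from $u$ to~$v$ whose reduced costs are all at most~$n^p$. If there is no such path, let $\delta_p(u,v)=n$. Note that $\delta_p(s,v)<n$ for all~$p$.

For $v\neq s$ define
\[D_p(v)=\max_Q\ \min_{u\in Q\setminus\{v\}}\delta_{p-6}(u,v).\]
Here $Q$ ranges over the simple paths from $s$ to~$v$ whose reduced costs are at most~$n^p$ and whose last edge is $p$-heavy. If there are none, then $D_p(v)=0$. Thus a heavy edge into~$v$ can always be bypassed, from an earlier vertex of the tree path, by at most $D_p(v)<n$ much cheaper edges. Let $E'$ consist of the edges of reduced cost at most $n^{p-6}$, and put
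\[\Phi_p=\sum_{v\ne s}\Psi_{v,D_p(v)},\qquad S_p=\sum_{v\ne s}D_p(v).\]

\begin{lemma}\label{lem:sum}
$\sum_{p\ge0}S_p=O(n^2\log n)$.
\end{lemma}

\begin{proof}
Fix~$v$. Each edge is $p$-heavy for at most four values of~$p$, so $D_p(v)>0$ for at most $4n$ values of~$p$. For such a~$p$, let $Q$ attain the maximum and let $q=\lfloor D_p(v)/2\rfloor$. If $Q$ has at most $q$ edges, then $\delta_{p-6}(s,v)-\delta_p(s,v)\ge q$. Otherwise each of the last $q$ vertices~$u$ before $v$ on~$Q$ has $\delta_p(u,v)\le q$ and $\delta_{p-6}(u,v)\ge2q$. In both cases
\[q\le\delta_{p-6}(s,v)-\delta_p(s,v)+\sum_{u\ne v}\log_2\frac{\delta_{p-6}(u,v)}{\delta_p(u,v)}.\]
The right-hand side is non-negative for all~$p$, and its sum over~$p$ telescopes to at most $6n+6n\log_2n$. As $D_p(v)\le2q+1$, we obtain $\sum_pD_p(v)=O(n\log n)$.
\end{proof}

\subsection{The drift of $\Phi_p$}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
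By~\eqref{eq:basic} and Theorem~\ref{thm:drift}, the first bound holds, and $F<w_{\max}$ is reached in $O(n^3\log n)$ expected steps.

Consider a solution in phase~$p$, and let $\gamma\ge F/n>n^{p-2}$ be its largest gap. All edges in use have reduced cost at most $n^p$. On the tree path of a vertex with gap~$\gamma$, the edges that are not $p$-heavy contribute at most $n^{p-3}\le\gamma/2$. So the $p$-heavy ones contribute at least $\gamma/2$.

If $(x(v),v)$ is one of these heavy edges, then $m_{D_p(v)}\le g(v)-c(x(v),v)$ by the definition of $D_p(v)$. Also $D_p(v)n^{p-6}\le c(x(v),v)/2$. By Lemma~\ref{lem:ball}, the expected decrease of $\Phi_p$ is therefore at least $\gamma/(4eN)$. On the other hand,
\[\kappa S_pn^{p-2}\le\Phi_p\le(\kappa+1)S_p\gamma\le(\kappa+1)S_pn^p.\]
Apply Theorem~\ref{thm:drift} to $\Phi_p$, set to~$0$ when the phase ends. It shows that the phase lasts $O(N\kappa S_p\log n)$ expected steps. Lemma~\ref{lem:sum} completes the proof.
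\end{proof}

\section{Construction of the Hard Instance}

The run on our instance consists of about $J$ \emph{races}, each with far smaller weights than the one before. In a race, a cheap path grows along a long \emph{clock}. Each advance of the clock offers a \emph{hub} a slightly better route, which enters the hub's \emph{chain} further along. The much better routes of later races enter the chain further back, and they do not catch up until the clock has run out. This takes nearly $n^3$ steps.

A race occupies nearly $n$ vertices, so these must be reused. During a race two further hubs keep overtaking each other, and many vertices move back and forth between them. These improving steps carry harmful mutations, which keep the \emph{gates} of later races broken. Behind the broken gates, used clocks and chains return to their starting state. The races take turns around a ring, in a manner reminiscent of Dijkstra's token ring~\cite{Dij}.

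\subsection{Notation and parameters}

Let $n$ be large, and put
\[\lambda=2\lceil\ln^2n\rceil,\quad k=3\lfloor n/\lambda^{50}\rfloor,\quad M=\lambda^5,\quad\beta=\lfloor n/(20M)\rfloor,\quad R=2\lfloor n/\lambda^{10}\rfloor.\]
Fix an integer $J$ with $2M\le J\le k$. The weight scales are
\[\eps_j=n^{10(J+1-j)}\quad(0\le j\le J),\qquad\omega_j=n^4\eps_j\quad(1\le j\le J),\qquad\omega_*=n^3\omega_1=\eps_0/n^3.\]

We let the steps occur at the points of a Poisson process of rate~$N$. \emph{Round}~$\tau$ is the time interval $[\tau-1,\tau]$. Each pair is proposed twice per round on average, and single steps propose it at rate~$1/e$. \emph{Overwhelming probability} means probability $1-e^{-\Omega(\lambda)}$, which survives union bounds over polynomially many events.

An edge is \emph{dead} once $f$ is less than its weight. It is then never used again. If all edges used by a feasible solution have weight at most $\omega/n^2$, then all edges of weight at least~$\omega$ are dead.

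\subsection{Links, gates and batteries}

Edges have weight~$1$ unless stated otherwise. A \emph{leaf} of~$v$ is a vertex whose only incoming edge comes from~$v$. The graph will have a set $Y$ of at least $n/2$ leaves of~$s$. A \emph{battery} with \emph{poles} $p,q$ is a set of vertices, each with an edge from~$p$, an edge from~$q$ and no other edges.

A \emph{link} of length~$\ell$ is a path from its \emph{source} to its \emph{end} through $\ell$ new inner vertices. The edges of the path are its \emph{forward edges}. Each inner vertex also has a \emph{return edge} from a vertex called the \emph{anchor} of the link. A \emph{gate} of weight~$\omega$ is defined in the same way, except that each inner vertex has return edges of weight~$\omega$ from all vertices of~$Y$. Inner vertices have no further edges. A link or gate is \emph{complete} if all its forward edges are used.

We split the inner vertices into \emph{blocks} of $\lambda$ consecutive vertices. A block is \emph{broken} in a round if one of its vertices does not use its incoming forward edge at any time in that round. A link is \emph{blocked} in a round if its first block is broken. A gate is \emph{refreshed} in a round if a block in its first half is broken.

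A \emph{station} is a vertex that is both the end and the anchor of two links, and has no other incoming edges. One is its \emph{chain link}, of length $\lambda^{15}$. The other is its \emph{input link}, of length $\lambda^3$, whose source is a new vertex called its \emph{input}. A feasible solution has no cycles, so exactly one of the two links is complete.

\subsection{Definition of the graph}

The graph has $M$ \emph{units}, indexed modulo~$M$. Each consists of the following parts.
\begin{itemize}
\item There are three \emph{chains}, numbered $0,1,2$, of $2k$ stations each. The source of a station's chain link is the previous station, or $s$ for the first station. The last station of chain~$\sigma$ is the \emph{hub}~$h_\sigma$. We write $h=h_0$.
\item The hub $h$ has $\beta$ leaves, and $h_1,h_2$ are the poles of a battery of size~$\beta$.
\item The \emph{clock} is a series of $k+5$ links of length $\lambda^{13}$, all anchored at~$h$. Their ends are the \emph{rows} $1,\ldots,k+5$. The \emph{start} of the clock, that is, the source of its first link, is the hub~$h$ of the previous unit.
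\item Row $k+5$ has an edge of weight $2n$ to every input of the unit.
\end{itemize}
In unit~$1$ we insert the \emph{starter gate}, of weight $\omega_*$ and length $\lambda^5$, between the hub of unit~$M$ and the clock. The start of this clock is thus the end of the starter gate.

\emph{Race}~$j$, for $1\le j\le J$, belongs to unit $j\bmod M$. In each chain of this unit, we insert a gate of weight $\omega_j$ and length $\lambda^{16}$ in front of the chain link of the $(J-j+1)$st station. When discussing race~$j$, we number the stations beyond these gates so that \emph{station}~$a$ is the $\lceil a/3\rceil$th one beyond the gate in chain $a\bmod3$. We number their inputs and links in the same way. For $1\le a\le k$ we add a \emph{table edge} from row~$a$ to input~$a$, of weight
\[w_a=\begin{cases}(4k-a)\eps_j&\text{if }3\mid a,\\(2k-a)\eps_j&\text{otherwise.}\end{cases}\]
The \emph{edges of race}~$j$ are these table edges and the return edges of its three gates. A later race $j'$ of the same unit can reach input~$a$ only from row $a+3(j'-j)$. Hence we have the following property.
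\begin{itemize}
\item[(T)] Apart from edges of races up to~$j$, all edges into input~$a$ come from rows numbered at least $\min\{a+3M,k+5\}$.
\end{itemize}

The \emph{igniter} sets the races off. It contains a vertex~$z_0$ with an edge of weight $4R\eps_0$ from~$s$, and a series of $R$ links of length $\lambda^3$ that starts at~$s$ and is anchored at~$z_0$. The ends of these links are the igniter's rows. Two more vertices $z_1,z_2$ have $\lfloor n/20\rfloor$ leaves each, and are the poles of a battery of size $\lfloor n/20\rfloor$. Row $a<R$ has an edge of weight $(2R-a)\eps_0$ to $z_1$ if $a$ is odd, and to $z_2$ if $a$ is even. Row~$R$ has edges of weight~$1$ to $z_0$, $z_1$ and~$z_2$.

Apart from leaves and batteries, the units have $O(k\lambda^{20})=O(n/\lambda^{30})$ vertices in total. So we have used fewer than $n/2$ vertices, and we let $Y$ consist of the rest. Finally, we add the edge $(z_0,s)$ with weight $w_{\max}=n^5\eps_0=n^{10J+15}$. It only fixes the penalty. It can never be used, and we ignore it below. The graph has $O(k\lambda^{16}n)=O(n^2/\lambda^{34})$ edges.

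\subsection{Auxiliary results concerning links and gates}

An interval is \emph{quiet} for a link of a station if no step in it proposes both an edge into an inner vertex or the end of the link and a second edge of the graph. For a link of length $\ell\le\lambda^{15}$, an interval of $11\ell$ rounds fails to be quiet with probability $O(\ell^2/\lambda^{34})=o(1)$.

Let $\calE$ be the event that the following statements hold throughout the first $n^2$ rounds. They concern only the proposals.
\begin{itemize}
\item[(E1)] For each round~$\tau$, each block has a vertex whose incoming forward edge is not proposed in rounds $\tau,\tau+1$, and for which a single step proposes a return edge in round~$\tau$.
\item[(E2)] Each edge is proposed by a single step in any $\lambda$ consecutive rounds. The forward edges of each link or gate of length~$\ell$ are proposed in order, by single steps, in any $10\ell$ consecutive rounds.
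\item[(E3)] For each chain link, any $11\lambda^{16}$ consecutive rounds contain a quiet interval of $11\lambda^{15}$ rounds.
\item[(E4)] Take a round~$\tau$, a battery~$Z$ with poles $p,q$, and a gate of length $\ell\ge\lambda n/|Z|$. Then there are $z\in Z$ and a vertex~$v$ in the first half of the gate with three properties. A single step proposes $(p,z)$ in round~$\tau$. The edge $(q,z)$ is proposed exactly once in rounds $\tau,\ldots,\tau+2$, namely in round $\tau+2$, by a step whose only other proposal is a return edge of~$v$. The forward edge into~$v$ is not proposed in rounds $\tau+2,\tau+3$.
\end{itemize}

\begin{lemma}\label{lem:event}
The event $\calE$ has overwhelming probability.
\end{lemma}

\begin{proof}
Chernoff bounds give (E2), and (E3) follows from the independence of disjoint intervals.

Fix $r\ge\lambda$ edges and three rounds. With overwhelming probability these edges receive at most $7r$ proposals in these rounds. Given their number, the proposals fall independently and uniformly on the edges. So with overwhelming probability $\Omega(r)$ of the edges are not proposed. Single steps that propose other edges are independent of all this, which gives~(E1).

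For (E4), call a step \emph{special} if it consists of an edge from $q$ to~$Z$ and a return edge of the gate. Reveal all other steps. By the same argument, $\Omega(|Z|)$ vertices~$z$ and $\Omega(\ell)$ vertices~$v$ meet the requirements as far as these steps are concerned. The special steps for different~$z$ are independent. As $|Y|\ge n/2$, each such $z$ has probability $\Omega(\ell/n)$ of occurring in exactly one special step in the three rounds, with that step of the required kind. The expected number of suitable $z$ is thus $\Omega(\lambda)$.
\end{proof}

From now on, deterministic statements assume~$\calE$. Probabilities are never conditioned on~$\calE$; we add the probability of its failure once, at the end. Solutions are feasible unless stated otherwise.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item[(a)] In a gate, or in a series of links with a common anchor, if a block is broken in round~$\tau$, then the next block is broken in round $\tau+1$. For links this holds even without feasibility.
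\item[(b)] If the value of a link's source is at least that of its anchor throughout round~$\tau$, then the link is blocked in round $\tau+1$.
\item[(c)] Let $L$ and $L'$ be the two links of a station, in either order, with sources $u$ and~$u'$. Let $L$ have length~$\ell$. Suppose that $d(u)+n\le d(u')$ throughout an interval of $11\ell$ rounds that is quiet for~$L$. Then $L$ becomes complete within $10\ell$ rounds and, once complete, remains so in the interval. The link $L'$ is blocked in the last round of the interval.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ be the vertex that (E1) provides in the next block. Suppose that it uses its forward edge when the return edge is proposed. Then $v$ is unconnected, or it hangs from an earlier vertex that uses a return edge. Either way the proposal is accepted. In all cases $v$ is off its forward edge from then until the end of round $\tau+1$.

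(b) Every inner vertex has a larger value than the anchor. So the proposal that (E1) provides for the first block is accepted.

(c) The station has value at least $d(u)+\ell+1$, with equality only if $L$ is complete. So a vertex on the complete initial part of~$L$ gets strictly worse by changing its predecessor. In a quiet interval no accepted step changes such a vertex together with another one, so this part never shrinks. The next forward edge is always an improvement. Now use (E2), and then apply~(b) to~$L'$.
\end{proof}

By~(a), a blocked link of length~$\ell$ is incomplete for $\ell/\lambda$ rounds, counting the current one. A refreshed gate of length~$\ell$ is incomplete for $\ell/(2\lambda)$ rounds. We use these two facts without further comment.

\begin{lemma}\label{lem:flip}
Let $Z$ be a battery with poles $p,q$. Suppose that $d(p)\le d(q)$ throughout round~$\tau$ and $d(q)\le d(p)-\theta$ throughout round $\tau+2$. Then every gate of weight $\omega\le\theta/n^2$ and length at least $\lambda n/|Z|$ is refreshed in round $\tau+3$.
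\end{lemma}

\begin{proof}
Take $z$ and $v$ from (E4). The vertex $z$ takes $p$ as its predecessor in round~$\tau$ and keeps it until $(q,z)$ is proposed. That proposal lowers $f$ by at least~$\theta$. The accompanying return edge creates no cycle and raises $f$ by at most $n(\omega+1)$. So the step is accepted, and $v$ stays off its forward edge in round $\tau+3$.
\end{proof}

\begin{lemma}\label{lem:death}
Suppose that, from some stopping time on, the only edges of weight above $\omega/n^3$ that are not dead are the return edges of at most three gates of weight~$\omega$ and length~$\ell$. Suppose also that the tree paths of the sources of these gates avoid these edges. Then, with overwhelming probability, within $O(\lambda\ell^2)$ rounds these edges are dead or the assumption on the sources has failed.
\end{lemma}

\begin{proof}
A tree path contains at most one return edge of a gate, so $f\le2n\omega$. Hence at most $4n$ further steps have gain at least $\omega/2$. Call it a \emph{setback} if a vertex on the complete initial part of one of the gates takes a return edge. That edge is then harmful with loss at least $\omega/2$. By Lemma~\ref{lem:harm}, the expected number of setbacks is $O(\ell n\cdot n/N)=O(\ell)$.

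So with probability at least $1/2$, one of the next $O(\ell)$ intervals of $10\ell$ rounds has no setback. We repeat this $\lambda$ times. By (E2), all the gates are complete at the end of an interval without setbacks, and then their return edges are dead.
\end{proof}

The last result of this section shows that a unit resets itself from any feasible state.

\begin{definition}
Race~$j$ is \emph{guarded} if
\begin{enumerate}
\item the edges of all earlier races of its unit are dead,
\item its three gates are incomplete, and
\item the start of its clock has value at least $2\omega_j$, or the first link of its clock is incomplete.
\end{enumerate}
It is \emph{ready} in a round if the input links of all stations beyond its gates are blocked.
\end{definition}

\begin{lemma}\label{lem:reset}
While race~$j$ is guarded, the hub of its unit satisfies $d(h)\ge\omega_j$. After being guarded for $O(k\lambda^{16})$ rounds the race is ready. It then stays ready, with $d(h)<\omega_j+n$, for as long as it stays guarded.
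\end{lemma}

\begin{proof}
The end of each of the three gates has value at least~$\omega_j$. Any vertex that hangs from it by edges of weight~$1$ has value less than $\omega_j+n$. The tree path of~$h$ passes through the gate or through a row. A row on this path cannot hang from~$h$, so it is joined to the start of the clock by forward edges. In both cases $d(h)\ge\omega_j$. Consequently all rows have value at least~$\omega_j$, and all inputs have value at least $\omega_j+2n$.

Suppose that, in one chain, the first $i\ge0$ input links beyond the gate are blocked. The corresponding chain links are complete, and so are the gates of earlier races. So these $i$ stations, and the source of the next chain link, have values less than $\omega_j+n$. By Lemma~\ref{lem:link}(b) the $i$ input links stay blocked. By (E3) and Lemma~\ref{lem:link}(c) the next one becomes blocked within $11\lambda^{16}$ rounds. The lemma follows by induction on~$i$.
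\end{proof}

Since $\omega_j\ge2\omega_{j+1}$, if race~$j$ is guarded, then race $j+1$ satisfies the third condition for being guarded.

\section{The Lower Bound}

\begin{definition}
Race~$j$ \emph{starts} at the integer time~$T$ if the solution is feasible forever and the following conditions hold.
\begin{itemize}
\item[(S1)] All edges of weight greater than $\omega_j$ are dead.
\item[(S2)] The gates of races $j,\ldots,J$ have been refreshed in the last $\lambda^{15}/4$ rounds.
\item[(S3)] For $0\le i<M$, race $j+i$ has been guarded throughout the last $1+(M-1-i)k\lambda^{12}/2$ rounds.
\item[(S4)] The first link of the clock of race~$j$ is incomplete throughout round~$T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:ignite}
With probability $1-o(1)$, race~$1$ starts within $n$ rounds.
\end{lemma}

\begin{lemma}\label{lem:race}
Suppose that race $j\le J-M$ starts at time $T\le n^2/2$. Unless $\calE$ fails or an event of conditional probability $O(\lambda^{47}/n)$ occurs, race $j+1$ starts at a time $T'$ with $k\lambda^{12}/2\le T'-T=O(k\lambda^{13})$.
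\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J=\min\{k,\lfloor(\log_nW-15)/10\rfloor\}$, and suppose first that $J\ge2M$. Our graph then has $w_{\max}\le W$. As $J\lambda^{47}/n=o(1)$, Lemmas~\ref{lem:event}, \ref{lem:ignite} and~\ref{lem:race} show that races $1,\ldots,J-M+1$ all start with probability $1-o(1)$. When race $J-M$ starts, the solution uses an edge that later dies, so it is not optimal. By then $\Omega(Jk\lambda^{12})$ rounds have passed. With overwhelming probability they contain
\[\Omega(NJk\lambda^{12})=\Omega\bigl(n^3\min\{\log W,n\}/\lambda^{88}\bigr)\]
steps.

If $J<2M$, then $\log W=O(\lambda^6)$, and a simpler graph suffices. Take one link of length $\lambda\lfloor(n-2)/\lambda\rfloor$ with source~$s$, anchored at its own end, and make the other vertices leaves of~$s$. Statement (E1) holds for this graph with overwhelming probability. With probability $1-o(1)$ no vertex of the first block initially uses its forward edge, and then the link is blocked in round~$1$. So it is incomplete, and its end is unconnected, for $\Omega(n/\lambda)$ rounds. This gives $\Omega(n^3/\lambda)$ steps.
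\end{proof}

We prove Lemma~\ref{lem:ignite} in Section~\ref{sec:ignite} and Lemma~\ref{lem:race} in Sections~\ref{sec:clock} to~\ref{sec:end}. A vertex of a clock, or of the igniter's series of links, is \emph{good} if all forward edges from the start of the series up to it are used. Otherwise it is \emph{bad}, and in a feasible solution it then hangs from the anchor. A \emph{cut} is a step in which a good vertex takes its return edge.

\subsection{Ignition}\label{sec:ignite}

Every vertex can be reached from~$s$ by at most $H=O(n/\lambda^{30})$ edges, and all reduced costs are at most $\eta=n^2\eps_0$. Apply Lemma~\ref{lem:ball} with all edges and $D=H$, so that $m_D=0$. The sum $\sum_{v\ne s}\Psi_{v,H}$ lies between $F$ and $(\kappa+1)HF$. While $F\ge w_{\max}$, its expected decrease is at least $(F-nH\eta)/(eN)\ge F/(2eN)$. By Theorem~\ref{thm:drift}, with overwhelming probability the solution is feasible forever after $O(\kappa H\lambda)=o(R)$ rounds.

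As above, with probability $1-o(1)$ the first link of the igniter is blocked in round~$1$. By Lemma~\ref{lem:link}(a), at most $R/\lambda^2$ of its rows have been good by time~$R$.

From time~$R$ on we have $f\le7nR\eps_0$. We exclude two kinds of event by Lemma~\ref{lem:harm}.
\begin{itemize}
\item A cut in the igniter, or a move of $z_0$ from row~$R$ back to~$s$, is harmful with loss at least $R\eps_0$. At most $7n$ steps have such a gain, so the probability is $O(R\lambda^3n/N)=o(1)$.
\item A change of predecessor that raises $d(z_1)$ or $d(z_2)$ by at least $\eps_0/2$ has loss at least $n\eps_0/50$, because of the leaves. Only $O(R)$ steps have such a gain, so the probability is $O(R^2/N)=o(1)$.
\end{itemize}
The remaining rows now become good one after another, and stay good. By Lemma~\ref{lem:link} and (E2), this happens at intervals of between $\lambda^2-1$ and $11\lambda^3$ rounds. For $R/2\le a<R$, the pole to which row~$a$ leads takes that edge within $\lambda+1$ rounds, and keeps it until a better row is good. So for even $a$ with $R/2<a<R$, there is one moment at which $z_2$ overtakes~$z_1$, and Lemma~\ref{lem:flip} applies with $\theta=\eps_0/2$. All gates are thus refreshed every $O(\lambda^3)$ rounds. Within $\lambda+1$ rounds after row~$R$ becomes good, $z_0$, $z_1$ and $z_2$ all use their edges from it. All edges of weight above~$\omega_*$ are then dead.

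At this point all gates have been incomplete for more than $R$ rounds. The starter gate gives the start of the first clock a value of at least~$\omega_*$, so races $1,\ldots,M$ have been guarded for this long. As $Mk\lambda^{12}=o(R)$, they satisfy (S3) and are ready. By Lemmas~\ref{lem:reset} and~\ref{lem:link}(b), the first clock link of race~$1$ is blocked.

For the next $\lambda^{12}-1$ rounds this link and the gates of all races remain incomplete. So races $1,\ldots,M$ remain guarded and ready. In particular, the source of the starter gate has value less than $\omega_M+n$. By Lemma~\ref{lem:death}, the return edges of the starter gate die within $O(\lambda^{11})$ rounds, and then race~$1$ starts. This proves Lemma~\ref{lem:ignite}.

\subsection{The clock}\label{sec:clock}

Suppose now that race~$j$ starts at time~$T$. Write $\eps=\eps_j$ and $\omega=\omega_j$. Hubs, rows and stations are those of race~$j$ unless stated otherwise. By (S3) and Lemma~\ref{lem:reset}, races $j$ and $j+1$ are ready.

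Call the edges of race~$j$ \emph{hot}, and all other edges that are not dead \emph{cold}. The \emph{heat} of a vertex is the total weight of the hot edges on its tree path. The vertex is hot if its heat is positive, and cold otherwise. Heats are multiples of~$\eps$. Cold edges have weight at most $\omega_{j+1}=\eps/n^6$, so $f$ exceeds the total heat by less than $\eps/2$.

Let $\rho\ge T$ be the first time at which one of the following happens:
\begin{enumerate}
\item[(i)] $h$ is cold;
\item[(ii)] there is a cut in the clock;
\item[(iii)] a gate of a later race, or the first clock link of the next unit, is complete.
\end{enumerate}
We will show that (i) holds at time~$\rho$, and that this happens only after the last row is good.

Every path from a hot edge to a row or hub of another unit runs through the first clock link of the next unit. So before~$\rho$, those rows and hubs are cold. Good clock vertices are therefore cold, and bad ones have the heat of~$h$. A row on the tree path of~$h$ is always good. This gives the following property before~$\rho$.
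\begin{itemize}
\item[(H)] Either $h$ has heat~$\omega$, or it has heat $w_b\ge3k\eps$ and hangs from an input~$b$ with $3\mid b$ that uses its hot edge from the good row~$b$.
\end{itemize}
It follows that races $j+1,\ldots,j+M-1$ are guarded until~$\rho$. So race $j+1$ stays ready, and by Lemma~\ref{lem:link}(b) its first clock link is blocked in every round up to the one containing~$\rho$. This link therefore does not cause~(iii).

Let $t_0=T$, and let $t_a$ be the first time after~$T$ at which row~$a$ is good. \emph{Period}~$a$ is the part of $[t_a,t_{a+1})$ before~$\rho$, where $t_{k+6}=\infty$. From round~$T$ until~$t_a$, row~$a$ hangs from~$h$, so the next clock link is blocked in the round containing~$t_a$. Thus
\begin{equation}\label{eq:slow}
t_{a+1}\ge t_a+\lambda^{12}-1\qquad(1\le a\le k+4).
\end{equation}
Before $\rho$, the forward edge into the first bad vertex is an improvement. So by (E2), each period $a\le k+4$ lasts at most $11\lambda^{13}$ rounds.

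\subsection{The inputs}\label{sec:inputs}

Inputs have many incoming edges, so quiet intervals do not protect them. We use Lemma~\ref{lem:harm} instead, together with the following bound.

\begin{lemma}\label{lem:activity}
Let $T\le t<\rho$ and $r\ge1$. Given the past at time~$t$, the expected number of steps in $(t,\min\{t+r,\rho\}]$ with gain at least $\eps/2$ is $O(nr)$.
\end{lemma}

\begin{proof}
Let $B$ be the number of these steps. Call the edges of weight~$1$ and the hot table edges \emph{sparse}. There are $O(n)$ of them. In the steps of the interval before~$\rho$, let $A$ count the times that a sparse edge enters or leaves the solution. Each entry needs a proposal, so $E[A]=O(nr)$. In the same steps, let $U$ count the moves of an input of this unit from a cold edge out of a good row to an edge out of a bad row. Such a move is harmful with loss at least $\eps/2$. The graph has $o(N)$ edges, so $E[U]\le E[B]/4$ by Lemma~\ref{lem:harm}.

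No row turns bad before~$\rho$. Hence there are at most $n+A+U$ moves of an input from a bad row to a good one.

Consider a step that changes no sparse edge and moves no input between good and bad rows. It only moves gate vertices between return edges, and inputs between cold edges out of rows of equal heat. By induction along the new tree paths it changes no heat, so its gain is less than $\eps/2$. Hence $B\le1+n+2A+2U$, and the lemma follows.
\end{proof}

In period $a\le k+4$, call input~$b$ \emph{current} if $a-6\le b\le\min\{a,k\}$ and either $3\nmid b$ or $b=a$. By~(T), a current input~$b$ that does not use its hot edge hangs from a bad row. By~(H), its heat is then at least $w_b+\eps$. So a single step that proposes the hot edge is accepted, and a move away from the hot edge is harmful with loss at least $\eps/2$.

Start from any integer time in the period. With probability at least $1-7e^{-20/e}>0.99$, single steps propose the hot edges of all current inputs within $20$ rounds. By Lemmas~\ref{lem:harm} and~\ref{lem:activity}, the probability that a current input leaves its hot edge in the next $\lambda^4$ rounds of the period is $O(k\cdot n\lambda^4/N)=o(1)$.

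For $1\le a\le k$, divide period~$a$, from time $\lceil t_a\rceil$ on, into \emph{trials} of $20+11\lambda^3$ rounds. A trial \emph{succeeds} if its last $11\lambda^3$ rounds are quiet for input link~$a$ and all current inputs use their hot edges throughout these rounds. Given the past, with probability at least $1/2$ a trial succeeds or the period ends during it. Repeating these estimates $\lambda$ times shows that the following statements hold with overwhelming probability, except where $\rho$ comes first.
\begin{itemize}
\item[(R1)] Any $21\lambda$ consecutive rounds in a period $a\le k+4$ include one throughout which all current inputs use their hot edges.
\item[(R2)] In each period $1\le a\le k$, one of the first $\lambda$ trials succeeds.
\item[(R3)] Among any $\lambda$ consecutive numbers of the sequence $2,5,\ldots,k-1$, there is an~$a$ such that the first trial of period~$a$ succeeds.
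\end{itemize}
By~\eqref{eq:slow}, the periods are long enough to contain these trials.

\subsection{The chains}

Station~$a$ is \emph{served} at the end of the first successful trial of period~$a$. The \emph{barrier} of a chain is the chain link of its most recently served station. Before any of its stations is served, the barrier is its gate of race~$j$.

\begin{lemma}\label{lem:barrier}
In period $a\le k+4$, the three barriers are incomplete, and so are the input links of all stations $b>\min\{a,k\}$. The links and gates for which this is asserted just before time $\min\{\rho,t_{k+5}\}$ remain incomplete for another $\lambda^2/2$ rounds.
\end{lemma}

Before the proof, we note what the statement implies. In period~$a$, each hub hangs from the input of the most recently served station of its chain, from input~$a$, or from its incomplete gate. The last case requires that no station of the chain has been served. In the other cases the number of the input is at least $a-6$.

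\begin{proof}
We use induction over time. The statement holds at time~$T$. By~(S2), the gates stay incomplete for much longer than four periods.

Consider a station $b>\min\{a,k\}$ in chain~$\sigma$. The hub $h_\sigma$ hangs from it. By~(T) its input hangs from a bad row, so the input has value at least $d(h)+2n$. Thus Lemma~\ref{lem:link}(b) applies to input link~$b$ in every round throughout which $d(h_\sigma)\le d(h)+2n$. For $\sigma=0$ this always holds. For $\sigma\ne0$ it holds in the rounds given by~(R1). Indeed, $h_\sigma$ either hangs from a current input, and then has heat less than $2k\eps$, or it hangs from its gate. In the latter case $a\le2$, so $h$ hangs from its own gate too, and both values lie in $[\omega,\omega+n)$. So input link~$b$ is blocked at least once in every $43\lambda$ rounds. Each time, it stays incomplete for $\lambda^2$ rounds.

Now consider the last $11\lambda^3$ rounds of the first successful trial of period~$a$. Input~$a$ has heat~$w_a$, and by~(H) its value is at most $d(h)$. The old barrier of its chain is incomplete. So the source of chain link~$a$ hangs from the incomplete gate or from input $a-3$. It therefore has heat at least $w_a+\eps$ or value at least $d(h)+2n$. In both cases Lemma~\ref{lem:link}(c) applies to the input link, and chain link~$a$ is blocked when station~$a$ is served. This link stays incomplete for $\lambda^{14}$ rounds. It is the barrier during at most seven of the periods $a\le k+4$, which last $O(\lambda^{13})$ rounds.
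\end{proof}

\subsection{The later gates}

Let $a$ be given by~(R3), and consider the first trial of period~$a$. Input link~$a$ was blocked shortly before~$t_a$, so it is incomplete in the first $22$ rounds of the trial. By Lemma~\ref{lem:link}(c), it first becomes complete in some round $\tau+1$, and it is complete throughout round $\tau+2$.

In rounds $\tau$ to $\tau+2$ all current inputs use their hot edges. By Lemma~\ref{lem:barrier}, $h_1$ has heat $w_{a-1}$ in these rounds. The heat of~$h_2$ is $w_{a-3}$ or~$\omega$ in round~$\tau$, and it is $w_a$ in round $\tau+2$. So Lemma~\ref{lem:flip} applies with $\theta=\eps/2$. Since $\beta\lambda^{16}\ge\lambda n$, the gates of all later races are refreshed.

By~(R3), this happens every $O(\lambda^{14})$ rounds. A refreshed gate of a race stays incomplete for $\lambda^{15}/2$ rounds. Together with~(S2), this shows that (iii) does not occur by time $\min\{\rho,t_{k+5}+\lambda^2\}$.

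\subsection{The end of the race}\label{sec:end}

Suppose that $t_{k+5}<\rho$. By Lemma~\ref{lem:barrier}, $h$ then hangs from input~$k$ for another $\lambda^2/2$ rounds. Within $\lambda+1$ rounds a single step proposes the cold edge from row $k+5$ to this input. Unless $\rho$ has occurred already, this makes $h$ cold. So in every case $\rho\le t_{k+5}+\lambda+1$. In particular, (iii) does not hold at time~$\rho$, and Lemma~\ref{lem:barrier} still applies at that time.

Next we exclude a cut at time~$\rho$ that leaves $h$ hot. From $t_4$ until~$\rho$, the tree path of~$h$ avoids the gates of race~$j$. A path from these gates back to their sources must pass through~$h$. So Lemma~\ref{lem:death} applies. With overwhelming probability the return edges of these gates are dead by time $T+\lambda^{34}$, unless $\rho$ comes first.

By Lemma~\ref{lem:activity}, the expected number of steps with gain at least $k\eps$ up to time $\min\{\rho,T+\lambda^{34}\}$ is $O(n\lambda^{34})$. Once the return edges are dead, we have $f\le9nk\eps$, because a tree path contains at most two table edges of race~$j$. So at most $9n$ further steps have such a gain.

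If a cut ends period $a\ge4$, then by Lemma~\ref{lem:barrier} and~(T) the new tree path of~$h$ contains a row numbered at least $a-6$. That row is good. So a cut in any period~$a$ can only use one of the $O(\lambda^{13})$ return edges of clock links $a-5,\ldots,a+1$. If $h$ stays hot, this edge is harmful with loss at least~$k\eps$. By Lemma~\ref{lem:harm}, this has probability
\[O(\lambda^{13}\cdot n\lambda^{34}/N)=O(\lambda^{47}/n).\]

We may therefore assume that $h$ is cold at time~$\rho$. This cannot happen before~$t_{k+5}$. Until then, $h$ hangs from its incomplete gate or from an input whose cold edges, by~(T), all come from bad rows. So $\rho-T\ge k\lambda^{12}/2$ by~\eqref{eq:slow}, and the return edges of the gates of race~$j$ are dead. Also $\rho-T=O(k\lambda^{13})$.

It remains to show that the table edges die quickly. When $h$ is cold, all rows are cold. The hot vertices at time~$\rho$ are thus at most $\beta$ battery vertices, with heat at most $2k\eps$, and $o(\beta)$ other vertices, with heat at most $4k\eps$. Hence $f<3\beta k\eps$. Since $h$ has $\beta$ leaves, it can never be hot again.

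From now on, any input that uses a hot edge can move to row $k+5$ in a single step. This removes the whole contribution of that edge to the total heat. The total heat is a multiple of~$\eps$, is at most $n^2\eps$, and never increases. By Theorem~\ref{thm:drift} with $\delta=1/(eN)$, with overwhelming probability it vanishes within $\lambda$ rounds. All edges of race~$j$ are then dead.

Let $T'=\lceil\rho\rceil+\lambda+1$. We have shown (S1) and (S2) for race $j+1$ at time~$T'$. The first clock link of race $j+1$ was blocked in the round containing~$\rho$, so it is incomplete until~$T'$. This gives~(S4). It also keeps race $j+1$ guarded, and hence races $j+2,\ldots,j+M-1$, which have now been guarded throughout $[T,T']$. Finally, race $j+M$ is guarded in round~$T'$, because the edges of race~$j$ are dead. This gives (S3) and completes the proof of Lemma~\ref{lem:race}.

\section{Conclusion}

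On directed graphs with weights at most~$W$, the single-criterion (1+1)~EA has worst-case optimisation time $n^3\min\{\log W,n\}$, up to powers of $\log n$. So the fitness is essentially the best drift function for weights up to about~$2^n$, and for larger weights a drift function adapted to the instance does better.

Two questions remain. The first is the correct power of $\log n$. The second concerns undirected graphs. Theorem~\ref{thm:upper} covers them, but our lower bound needs return edges that can be used in one direction only. We do not know whether $n^{3+o(1)}$ steps always suffice in the undirected case.

\begin{thebibliography}{10}

\bibitem{BBD}
S.~Baswana, S.~Biswas, B.~Doerr, T.~Friedrich, P.~P. Kurur, and F.~Neumann.
Computing single source shortest paths using single-objective fitness functions.
In \emph{Proc.\ FOGA 2009}, pages 59--66. ACM, 2009.

\bibitem{Dij}
E.~W. Dijkstra.
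Self-stabilizing systems in spite of distributed control.
\emph{Communications of the ACM}, 17:643--644, 1974.

\bibitem{DG}
B.~Doerr and L.~A. Goldberg.
Adaptive drift analysis.
\emph{Algorithmica}, 65:224--250, 2013.

\bibitem{DHK}
B.~Doerr, E.~Happ, and C.~Klein.
Tight analysis of the (1+1)-EA for the single source shortest path problem.
\emph{Evolutionary Computation}, 19:673--691, 2011.

\bibitem{DJSWZ}
B.~Doerr, T.~Jansen, D.~Sudholt, C.~Winzen, and C.~Zarges.
Mutation rate matters even when optimizing monotonic functions.
\emph{Evolutionary Computation}, 21:1--27, 2013.

\bibitem{DJW}
B.~Doerr, D.~Johannsen, and C.~Winzen.
Multiplicative drift analysis.
\emph{Algorithmica}, 64:673--697, 2012.

\bibitem{DSW}
B.~Doerr, D.~Sudholt, and C.~Witt.
When do evolutionary algorithms optimize separable functions in parallel?
In \emph{Proc.\ FOGA 2013}. ACM, 2013.

\bibitem{RS}
J.~Reichel and M.~Skutella.
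On the size of weights in randomized search heuristics.
In \emph{Proc.\ FOGA 2009}. ACM, 2009.

\bibitem{STW}
J.~Scharnow, K.~Tinnefeld, and I.~Wegener.
The analysis of evolutionary algorithms on sorting and shortest paths problems.
\emph{Journal of Mathematical Modelling and Algorithms}, 3:349--366, 2004.

\bibitem{Witt}
C.~Witt.
Tight bounds on the optimization time of a randomized search heuristic on linear functions.
\emph{Combinatorics, Probability and Computing}, 22:294--318, 2013.

\end{thebibliography}

\end{document}
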